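# Strong coupling in static meson theory: the isobar spectrum and the scattering matrix.

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the early forties Wentzel, Pauli and Dancoff predicted that a fixed nucleon strongly coupled to a meson field behaves as a rigid rotor. It should have a band of excited states, the isobars, and should scatter mesons with an amplitude that becomes independent of the coupling. We prove both predictions for a family of models with an extended source, which includes the charged scalar model and the Chew–Low model of the pion–nucleon interaction. For the latter we determine the whole discrete spectrum at large coupling: it consists of multiplets with equal half-integer spin and isospin, spaced according to the classical moment of inertia.

*Keywords:* static source models, Chew–Low model, strong coupling, isobars, dressing transformation, scattering matrix.
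*MSC2020:* 81T10, 81Q20, 81Q10, 81V35.

## I. Introduction.

At large coupling a quantum field theory is usually expanded around a classical field. If this field breaks a symmetry, its orientation becomes a slow quantum variable, called a collective coordinate. This method is now standard for solitons and for baryons at a large number of colours [1, 10, 12, 19]. It originated in static meson theory, and the purpose of this article is to prove the predictions that were made there.

A static model describes a nucleon fixed at the origin, which retains only its spin and isospin and is linearly coupled to a massive meson field. In 1940 Wentzel [26] studied the charged scalar model for a large coupling constant $g$, and reached two conclusions.

(a) The nucleon has low-lying excited states, the *isobars*, with the energies of a rigid rotor.

(b) Meson–nucleon scattering has a limit as $g\to\infty$.

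Pauli and Dancoff [23] treated the symmetric pseudoscalar coupling, now known as the Chew–Low model [7]. They found that its isobars have equal half-integer spin and isospin. The first excited one has the quantum numbers of the $\Delta$ resonance, observed ten years later; see [16] for the history. These results were later rederived algebraically [8]. The derivations are formal, and to our knowledge neither (a) nor (b) has been proved for these field models.

At fixed $g$ the models are covered by the spectral and scattering theory of Dereziński and Gérard [11], which does not identify the bound states. Dam and Møller [9] determined the strong coupling limit of the spin-boson model. That model has a single coupling matrix, hence two isolated classical minima and no rotor. For finitely many modes our Hamiltonians are Jahn–Teller systems. Their zero-point energy at strong coupling was computed in [21], and the level ordering of the single-mode $E\otimes e$ system was recently proved in [20]. The closest rigorous results with infinitely many modes concern the Fröhlich polaron, whose ground state energy and vibrational excitations are given by Bogoliubov theory [5, 13, 14, 15, 22]. The zero modes met there, as for the quantum kink [25], are translations.

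Three features of our problem require new arguments. The energy is of order $g^2$, while the lowest isobars are split at order $g^{-2}$. The number of isobars diverges, and they fill the whole gap below the continuum. Finally, scattering involves infinite times. We obtain the splitting from an exact commutator identity, without expanding the energy to that order. We exclude further bound states by a compactness argument that remains valid at the threshold. For scattering, we construct dressed creation operators that evolve freely for times much shorter than $g$.

Several tools come from earlier work. The passage to a frame rotating with the meson cloud goes back to [26, 23]. We use it as a dressing in the sense of Ammari and Falconi [2], that is, as a classical change of variables that puts the energy in a normal form in which the limit can be taken. The separation of the collective mode is the one familiar from the dipole approximation of quantum electrodynamics [3]. Compactness is derived from a pull-through formula, as in [18].

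The results are stated in Subsections I.B and I.C. Section II treats the quantum system and its uniform estimates, Section III the classical system and the dressing, and Section IV the normal form. The theorems are proved in Section V. Two technical proofs are placed in the appendices.

### I.A. Notations and definitions.

* $\mathbb K$ is $\mathbb R$ or $\mathbb C$, $n\ge2$, and $\nu=\dim_{\mathbb R}\mathbb K^n$. The group $G$ is $O(n)$ or $U(n)$ accordingly.

* $\mathbb S$ is the real space of traceless self-adjoint $n\times n$ matrices over $\mathbb K$, with scalar product $A\cdot A'=\operatorname{tr}(AA')$ and orthonormal basis $(M_j)$. The group acts on it by $\operatorname{Ad}(O)A=OAO^*$.

* For a unit vector $u\in\mathbb K^n$ and $p=uu^*$, we set
$$Q_u=p-\tfrac1n,\qquad \mathsf T_uA=pA(1-p)+(1-p)Ap,\qquad \mathsf N_u=1-\mathsf T_u .$$
Then $\mathsf T_u$ is the orthogonal projection of $\mathbb S$ onto the tangent space at $Q_u$ of the manifold $\mathcal Q=\{Q_u\}$.

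* The *rotor space* $\mathcal R$ consists of the $L^2$ functions $y$ on the unit sphere of $\mathbb K^n$ such that $y(zu)=\bar z\,y(u)$ for $z\in\mathbb K$, $|z|=1$. Measures on the sphere and on $G$ are normalized. We have $\mathcal R=\bigoplus_{\ell\text{ odd}}\mathcal R_\ell$, where $\mathcal R_\ell$ consists of the spherical harmonics of degree $\ell$ in $\mathcal R$. The $\mathcal R_\ell$ are irreducible and pairwise inequivalent representations of $G$. We put $\lambda_\ell=\ell(\ell+\nu-2)$.

* We fix $m>0$. The variable $\omega$ acts by multiplication on $\mathfrak k=L^2((m,\infty),d\omega)$. The *form factor* $f\in\mathfrak k\setminus\{0\}$ is real and smooth on $(m,\infty)$. We define
$$\gamma=\|\omega^{-1}f\|^2,\qquad \Lambda=\|\omega^{-2}f\|^2,\qquad K=\omega^2-\gamma^{-1}|f\rangle\langle f|,\qquad \varepsilon=\tfrac12\operatorname{Tr}(\sqrt K-\omega).$$
By Cauchy–Schwarz $K\ge0$. The trace is finite by Appendix A.

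* $\Gamma_s$ denotes the symmetric Fock space, and $\mathcal H=\mathbb C^n\otimes\Gamma_s(\mathfrak k\otimes\mathbb S)$. We write $a_j^{\#}(h)=a^{\#}(h\otimes M_j)$ and $d\Gamma(\omega)=d\Gamma(\omega\otimes1)$. Scalar products are antilinear on the left.

* Constants $C$, and those implied by $O(\cdot)$, do not depend on $g$ or $\ell$.

### I.B. The strong coupling limit of the static models.

The Hamiltonian is
$$H_g=d\Gamma(\omega)-g\sum_jM_j\bigl(a_j^*(v_0)+a_j(v_0)\bigr),\qquad v_0=(2\omega)^{-1/2}f. \tag{1}$$
It is self-adjoint on $D(d\Gamma(\omega))$ and commutes with the action $O\otimes\Gamma(\operatorname{Ad}O)$ of $G$. Let $\mathcal H_\ell\subset\mathcal H$ be the isotypic component of type $\mathcal R_\ell$, and set
$$E_\ell=\inf\sigma(H_g|_{\mathcal H_\ell}),\qquad E_*=\frac{n-1}{n}\Bigl(-\frac{\gamma g^2}{2}+\nu\varepsilon\Bigr).$$
We fix any $L>2\sqrt{\Lambda m}$, and a number $\mu$ such that
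$$0<\mu\le m,\qquad (\omega-\mu)^{-1}f\in\mathfrak k. \tag{A}$$
Every $\mu\in(0,m)$ is allowed. In the Chew–Low model $\mu=m$ is allowed as well.

**Theorem I.1.** *For all sufficiently large $g$ and all odd $\ell,\ell'\le Lg$, the following statements hold.*

*(i) $E_\ell$ is an isolated eigenvalue of $H_g|_{\mathcal H_\ell}$. Its eigenspace $\mathcal E_\ell$ is a single copy of $\mathcal R_\ell$, and*
$$E_\ell=E_*+\frac{\lambda_\ell}{4\Lambda g^2}+O(g^{-1}).$$

*(ii) The level spacing is that of the rigid rotor:*
$$E_{\ell+2}-E_\ell=\frac{\lambda_{\ell+2}-\lambda_\ell}{4\Lambda g^2}\bigl(1+O(g^{-1/2})\bigr).$$

*(iii) We have $\inf\sigma(H_g)=E_1$. The spectral subspace of $H_g$ for $[E_1,E_1+\mu]$ is the direct sum of the $\mathcal E_\ell$ whose energy lies in this interval. Their number is $g\sqrt{\Lambda\mu}+O(1)$.*

*(iv) There are $G$-equivariant unitaries $\mathcal J_g:\mathcal R_\ell\to\mathcal E_\ell$ such that, for unit vectors $y\in\mathcal R_\ell$, $y'\in\mathcal R_{\ell'}$ and every $n\times n$ matrix $A$,*
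$$\langle\mathcal J_gy',A\,\mathcal J_gy\rangle=\int\overline{y'(u)}\,(u^*Au)\,y(u)\,du+O(g^{-1}\|A\|).$$

We turn to scattering. For $h\in\mathfrak k$ let $h_t=e^{-it\omega}h$. For $h\in C_0^\infty(m,\infty)$ and $y\in\mathcal R_\ell$ with $\ell\le Lg$, the incoming and outgoing states of one meson and one isobar are
$$\mathcal W_g^\pm(h\otimes M_j\otimes y)=\lim_{t\to\pm\infty}e^{it(H_g-E_\ell)}a_j^*(h_t)\mathcal J_gy .$$
We set $\mathcal W_g^\pm=0$ for $\ell>Lg$. These maps extend to partial isometries from $\mathfrak k\otimes\mathbb S\otimes\mathcal R$ to $\mathcal H$ (see Subsection II.A). Define the phase
$$s(\omega)=\frac{D(\omega^2-i0)}{D(\omega^2+i0)},\qquad D(z)=1-\gamma^{-1}\int_m^\infty\frac{f(x)^2}{x^2-z}\,dx,$$
and let $S_\infty$ be the unitary multiplication operator
$$S_\infty=\mathsf N_u+s(\omega)\,\mathsf T_u\qquad\text{on }\mathfrak k\otimes\mathbb S\otimes\mathcal R .$$

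**Theorem I.2.** *For every $\Xi\in\mathfrak k\otimes\mathbb S\otimes\mathcal R$,*
$$\lim_{g\to\infty}\|\mathcal W_g^-\Xi-\mathcal W_g^+S_\infty\Xi\|=0 .$$
*In particular the one-meson scattering matrix $(\mathcal W_g^+)^*\mathcal W_g^-$ converges strongly to $S_\infty$, and the probability of meson production tends to zero.*

### I.C. The Chew–Low model.

Let $\varrho\ne0$ be a real radial Schwartz function on $\mathbb R^3$. Let $\varphi_1,\varphi_2,\varphi_3$ be the components of a free field of mass $m$ at time zero. On $\mathbb C^2\otimes\mathbb C^2\otimes\Gamma_s(L^2(\mathbb R^3)\otimes\mathbb C^3)$ consider
$$H_g^{\rm CL}=d\Gamma\bigl(\sqrt{k^2+m^2}\bigr)+g\sum_{j,a=1}^3\sigma_j\otimes\tau_a\int\varrho(x)\,\partial_j\varphi_a(x)\,dx,$$
where $\sigma_j$ and $\tau_a$ are the Pauli matrices of spin and isospin. The moment of inertia of the classical pion cloud is
$$\mathcal I=\tfrac23\,g^2\,\|\nabla(m^2-\Delta)^{-1}\varrho\|_2^2 .$$

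**Corollary I.3.** *For large $g$, the discrete spectrum of $H_g^{\rm CL}$ consists of $\sqrt{2m\mathcal I}+O(1)$ eigenvalues $E(\frac12)<E(\frac32)<\cdots$. The eigenspace of $E(J)$ is a single multiplet of spin $J$ and isospin $J$, and*
$$E(J)-E(\tfrac12)=\frac{J(J+1)-\frac34}{2\mathcal I}\bigl(1+O(g^{-1/2})\bigr).$$
*The matrix elements of $\sigma_j\otimes\tau_a$ between ground states equal their bare values multiplied by $\frac13$, up to $O(g^{-1})$. The $p$-wave scattering is described by Theorem I.2 with $\mathbb K=\mathbb R$ and $n=4$.*

**Remark I.4.**

* Wentzel's charged scalar model is the case $\mathbb K=\mathbb R$, $n=2$. The symmetric scalar and the neutral pseudoscalar models have $\mathbb K=\mathbb C$, $n=2$.
* In the scalar models the coupling is in the $s$-wave, and (A) in general requires $\mu<m$. For them, (iii) describes the spectrum up to any fixed distance from the continuum.
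* The source is fixed as $g\to\infty$. We make no claim about point sources, or about isobars with $\ell\gg g$.

## II. The quantum system: static Hamiltonians.

In this section we separate the mode that carries the classical field, and we state estimates that are uniform in $g$.

### II.A. General properties.

Let $E_{\min}=\inf\sigma(H_g)$. We use two known facts on massive Pauli–Fierz Hamiltonians [11]; see also [17]. They apply because $\mathfrak k\otimes\mathbb S$ can be identified with a sum of partial waves in $L^2(\mathbb R^3)$.

(F1) The essential spectrum of $H_g$ is $[E_{\min}+m,\infty)$.

(F2) The asymptotic operators $a_j^{\pm,\#}(h)=\lim_{t\to\pm\infty}e^{itH_g}a_j^\#(h_t)e^{-itH_g}$ exist on $D(H_g)$ and satisfy the canonical commutation relations. The $a_j^\pm(h)$ annihilate all eigenvectors, and $e^{-itH_g}a_j^{\pm,*}(h)e^{itH_g}=a_j^{\pm,*}(h_t)$.

By (F2), the maps $\mathcal W_g^\pm$ are partial isometries. Commutators with $H_g$ are understood as forms on $D(H_g)$. We have
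$$[H_g,a_j^*(h)]=a_j^*(\omega h)-g\langle v_0,h\rangle M_j. \tag{2}$$
For $h\in C_0^\infty(m,\infty)$ the function $\langle v_0,h_t\rangle$ decays faster than any power of $t$. Integrating (2) therefore gives
$$\bigl\|\bigl(a_j^{\pm,\#}(h)-e^{itH_g}a_j^\#(h_t)e^{-itH_g}\bigr)\Phi\bigr\|\le C_h\,g\,|t|^{-4}\|\Phi\|,\qquad \pm t\ge1. \tag{3}$$

### II.B. The collective mode.

Let $e=\Lambda^{-1/2}\omega^{-2}f$. This is a unit vector with $Ke=0$. Let $p'$ be the projection onto $\mathfrak k'=e^\perp$, and set
$$\Omega=\sqrt K\big|_{\mathfrak k'},\qquad v=(2\Omega)^{-1/2}p'f,\qquad \kappa=\langle e,f\rangle=\gamma\Lambda^{-1/2},\qquad\rho=g\sqrt\Lambda .$$
Note that $\kappa\rho=\gamma g$.

**Lemma II.1.** *We have $\Omega\ge m$. Moreover $\mu$ is not an eigenvalue of $\Omega$, and $v\in\operatorname{Ran}(\Omega-\mu)$.*

*Proof.* The form of $K$ is at least $m^2$ on $f^\perp$. Hence the spectral subspace of $K$ for $[0,m^2)$ has dimension at most one, and it equals $\mathbb Ce$.

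Let $h=(\omega^2-\mu^2)^{-1}f$, which belongs to $D(\omega^2)$ by (A). Then $(K-\mu^2)h=(1-\gamma^{-1}\langle f,h\rangle)f$, and $\langle f,h\rangle>\gamma$. So $f\in\operatorname{Ran}(K-\mu^2)$, which gives the claim on $v$. It also shows that an eigenvector of $K$ with eigenvalue $\mu^2$ would be orthogonal to $f$. It would then be an eigenvector of $\omega^2$, which has none. ∎

Let $\mathbb E$ be a finite-dimensional Euclidean space. On $L^2(\mathbb E)\otimes\Gamma_s(\mathfrak k'\otimes\mathbb E)$ we write $X_j$ and $P_j=-i\partial/\partial X_j$ for the operators of the first factor. We write $b_j^\#(h)$ and $N$ for the creation, annihilation and number operators of the second. Set
$$\eta_j=b_j^*(v)+b_j(v),\qquad Z_j=\kappa X_j+\eta_j,\qquad H_1=\tfrac12P^2+d\Gamma(\Omega).$$
The following statement is proved in Appendix A.

**Proposition II.2.** *There is a unitary identification $\Gamma_s(\mathfrak k\otimes\mathbb E)\simeq L^2(\mathbb E)\otimes\Gamma_s(\mathfrak k'\otimes\mathbb E)$, equivariant under $O(\mathbb E)$, with the following properties.*

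*(i) We have $a_j^*(v_0)+a_j(v_0)=Z_j$, and*
$$a_j^*(h)=\tfrac1{\sqrt2}\bigl(\langle\omega^{1/2}e,h\rangle X_j-i\langle\omega^{-1/2}e,h\rangle P_j\bigr)+b_j^*(Uh)+b_j(\overline{Vh}), \tag{4}$$
*where $U-p'$ and $V$ are compact operators.*

*(ii) We have $d\Gamma(\omega)=H_1+\frac1{2\gamma}|Z|^2+\varepsilon\dim\mathbb E$, with domain $D(P^2+X^2+d\Gamma(\Omega))$.*

*(iii) The vacuum of the $a_j$ lies in the domain of every power of $P^2+X^2+N$.*

From now on we use this identification with $\mathbb E=\mathbb S$, and write $\mathcal F'=\Gamma_s(\mathfrak k'\otimes\mathbb S)$. We regard $X=\sum X_jM_j$, $\eta$ and $Z$ as matrices. Their components commute with each other. Pointwise inequalities below refer to a representation in which they are multiplication operators.

The tangent spaces of $\mathcal Q$ have dimension $\nu(n-1)/n$. If $d_{\mathsf N}$ denotes their codimension in $\mathbb S$, we obtain
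$$H_g-E_*=\tilde H+\varepsilon\, d_{\mathsf N},\qquad \tilde H=H_1+W(Z),\qquad W(Z)=\frac{|Z|^2}{2\gamma}-gZ+\frac{n-1}{2n}\gamma g^2 . \tag{5}$$

### II.C. Uniform estimates.

We write $\partial_jW=\gamma^{-1}Z_j-gM_j$.

**Lemma II.3.** *For $Z\in\mathbb S$ we have $2\gamma W(Z)\ge\operatorname{dist}(Z,\gamma g\mathcal Q)^2$. Moreover, for $x,x'\in\mathbb C^n$,*
$$|x'^*(\partial_jW)x|\le C\bigl(|W^{1/2}x'|\,|x|+|x'|\,|W^{1/2}x|\bigr). \tag{6}$$

*Proof.* Let $(u_k)$ be an orthonormal eigenbasis of $Z$ in $\mathbb K^n$. Since $Z\cdot Q_u=u^*Zu$ and $|Q_u|^2=1-1/n$,
$$Wu_k=W_ku_k,\qquad W_k=\tfrac1{2\gamma}|Z-\gamma gQ_{u_k}|^2 .$$
This proves the first claim.

The diagonal entries of $\partial_jW$ in this basis are $\gamma^{-1}(Z-\gamma gQ_{u_k})_j$. The other entries are at most $g$ in modulus. For $k\ne l$ we have $|Q_{u_k}-Q_{u_l}|=\sqrt2$, and hence $W_k^{1/2}+W_l^{1/2}\ge g\sqrt\gamma$. In all cases
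$$|u_k^*(\partial_jW)u_l|\le\gamma^{-1/2}(W_k^{1/2}+W_l^{1/2}),$$
and (6) follows. ∎

In particular $\tilde H\ge0$. We define
$$\|\Psi\|_*=\|(\tilde H+1)\Psi\|,\qquad d(X)=\operatorname{dist}(X,\rho\mathcal Q).$$
By (5), $\|\Psi\|_*\le C\|\Psi\|$ on any spectral subspace of the form $\{H_g\le E_*+C'\}$. The next estimate is proved in Appendix B.

**Proposition II.4.** *For all $\Psi\in D(H_g)$,*
$$\|W\Psi\|+\|(1+d^2+N)\Psi\|+\|(1+d)P\Psi\|\le C\|\Psi\|_* .$$

## III. The classical system: the rigid rotor.

For a nucleon in the state $u$, the static energy of a classical field $\varphi$ is $\frac12\|\omega\varphi\|^2-g\langle f\otimes Q_u,\varphi\rangle$. It is minimal at $\varphi=\rho\,e\otimes Q_u$. The minimizers thus form the manifold $\rho\mathcal Q$ in the variable $X$. In this section we introduce coordinates adapted to this manifold, and the unitary map that implements them.

### III.A. Collective coordinates.

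Fix a unit vector $u_0\in\mathbb K^n$, and put $p_0=u_0u_0^*$ and $Q_0=Q_{u_0}$. Let $G_0$ be the stabilizer of $Q_0$. Let $\mathbb S_{\mathsf T}$ and $\mathbb S_{\mathsf N}$ be the ranges of $\mathsf T_{u_0}$ and $\mathsf N_{u_0}$.

The points $\rho Q_u$ nearest to $X$ are those for which $u$ maximizes $u^*Xu$. If $Y\in\mathbb S_{\mathsf N}$ and $|Y|<\rho/2$, the top eigenvalue of $\rho Q_0+Y$ is simple, with eigenvector $u_0$. Hence the tube $\{d<\rho/2\}$ is parametrized by
$$X=O(\rho Q_0+Y)O^*,\qquad O\in G,\quad Y\in\mathbb S_{\mathsf N},\quad |Y|=d(X)<\rho/2. \tag{7}$$
The pair $(O,Y)$ is unique up to replacement by $(OO_0,O_0^*YO_0)$ with $O_0\in G_0$. We write $u=Ou_0$. Then $Q_u$ is a smooth function of $X/\rho$ in the tube.

Give the Lie algebra of $G$ the scalar product $\frac12\operatorname{Re}\operatorname{tr}(\xi^*\xi')$. Choose an orthonormal basis $(\xi_\alpha)$ made of two kinds of vectors. The *vertical* ones span the Lie algebra of $G_0$. The *horizontal* ones are $x_\alpha u_0^*-u_0x_\alpha^*$, where $(x_\alpha)$ is a real orthonormal basis of $u_0^\perp$.

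For horizontal $\alpha$, the matrices $T_\alpha=(x_\alpha u_0^*+u_0x_\alpha^*)/\sqrt2$ form an orthonormal basis of $\mathbb S_{\mathsf T}$. A direct computation gives
$$[\xi_\alpha,\rho Q_0+Y]=\sqrt2\,\rho\sum_\beta\mathsf A_{\alpha\beta}(Y)T_\beta. \tag{8}$$
Here $\mathsf A(Y)$ is the real symmetric matrix of $1+\rho^{-1}(u_0^*Yu_0-Y)$ on $u_0^\perp$, so that $\|\mathsf A-1\|\le\sqrt2\,|Y|/\rho$. Consequently Lebesgue measure on the tube is the image of $\mathsf j(Y)\,dO\,dY$, where $\mathsf j$ is a constant multiple of $\det\mathsf A$.

For functions on $G$ set $\partial_\alpha F(O)=\frac d{ds}F(Oe^{s\xi_\alpha})|_{s=0}$. The operator $-\sum_\alpha\partial_\alpha^2$ is the Casimir operator. On functions of type $\mathcal R_\ell$ under left translations it equals
$$c_\ell=\lambda_\ell\quad(\mathbb K=\mathbb R),\qquad c_\ell=\lambda_\ell+1\quad(\mathbb K=\mathbb C). \tag{9}$$
To see this, apply it to $y(Ou_0)$ with $y\in\mathcal R_\ell$. The horizontal vectors move $u_0$ along great circles at unit speed. The only vertical direction that moves $u_0$ is $\sqrt2\,ip_0$, present when $\mathbb K=\mathbb C$. It contributes $2$, whereas the direction $iu_0$ contributes $1$ to the spherical Laplacian.

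### III.B. Dressing.

Let $R(O)=O\otimes\Gamma(\operatorname{Ad}O)$ act on $\mathbb C^n\otimes\mathcal F'$. Its generators $r_\alpha=dR(\xi_\alpha)$ are skew-adjoint, commute with $N$, and satisfy $|r_\alpha|\le C(N+1)$. Put $\mathcal G=L^2(\mathbb S_{\mathsf N})\otimes\mathcal F'$. For $\Phi\in\mathcal H$ supported in the tube, define
$$(\mathcal U\Phi)(O,Y)=\mathsf j(Y)^{1/2}R(O)^{-1}\Phi\bigl(O(\rho Q_0+Y)O^*\bigr).$$
The *dressing* $\mathcal U$ is an isometry onto the functions $\hat\Phi\in L^2(G;\mathbb C^n\otimes\mathcal G)$ that vanish for $|Y|\ge\rho/2$ and satisfy
$$\hat\Phi(OO_0,Y)=R(O_0)^{-1}\hat\Phi(O,O_0YO_0^*),\qquad O_0\in G_0. \tag{10}$$
It turns the action of $G$ into left translation. It commutes with $d\Gamma(\pi)$ for every self-adjoint operator $\pi$ on $\mathfrak k'$.

**Lemma III.1.** *Let $\Phi$ be supported in $\{d\le\rho/4\}$, with $\|(N+1)\Phi\|+\|(1+d)P\Phi\|\le C$. Then $\hat\Phi=\mathcal U\Phi$ satisfies*
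$$\tfrac12\|P\Phi\|^2=\tfrac12\|\nabla_Y\hat\Phi\|^2+\frac1{4\rho^2}\sum_\alpha\|\partial_\alpha\hat\Phi\|^2+O(g^{-1}).$$

*Proof.* By the chain rule and (8), the dressed normal and tangential parts of $\nabla_X\Phi$ are
$$\bigl(\nabla_Y-\tfrac12\nabla_Y\log\mathsf j\bigr)\hat\Phi\qquad\text{and}\qquad \frac1{\sqrt2\rho}\sum_\beta(\mathsf A^{-1})_{\alpha\beta}(\partial_\beta+r_\beta)\hat\Phi, \tag{11}$$
with $\alpha,\beta$ horizontal. By hypothesis both have bounded norm, even after multiplication by $1+|Y|$.

Now $|\nabla_Y\log\mathsf j|\le C/g$, $\|\mathsf A-1\|\le C|Y|/g$ and $\|r_\beta\hat\Phi\|\le C$. So the two vectors in (11) differ in norm by $O(g^{-1})$ from $\nabla_Y\hat\Phi$ and $(\sqrt2\rho)^{-1}\partial_\alpha\hat\Phi$.

For vertical $\alpha$, differentiating (10) gives $\partial_\alpha\hat\Phi=([\xi_\alpha,Y]\cdot\nabla_Y-r_\alpha)\hat\Phi$. This has bounded norm, so the vertical terms contribute $O(g^{-2})$. ∎

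The potential transforms exactly. The matrix $\eta$ commutes with $R(O)$, so $\mathcal U$ turns $W(Z)$ into $W(\gamma gQ_0+\zeta)$, where $\zeta=\kappa Y+\eta$. Write
$$\zeta_0=u_0^*\zeta u_0,\qquad \zeta_\perp=(1-p_0)\zeta u_0,\qquad\zeta_{\mathsf N}=\mathsf N_{u_0}\zeta,$$
so that $|\zeta|^2=|\zeta_{\mathsf N}|^2+2|\zeta_\perp|^2$. Then
$$W(\gamma gQ_0+\zeta)=\frac{|\zeta|^2}{2\gamma}+\gamma g^2(1-p_0)-g(\zeta-\zeta_0). \tag{12}$$
For $x=\psi u_0+\psi_\perp$ with $\psi_\perp\perp u_0$, completing the square gives
$$x^*Wx=\frac{|\zeta_{\mathsf N}|^2}{2\gamma}|\psi|^2+\frac1\gamma|\gamma g\psi_\perp-\zeta_\perp\psi|^2+\psi_\perp^*\Bigl(\frac{|\zeta|^2}{2\gamma}-g(\zeta-\zeta_0)\Bigr)\psi_\perp . \tag{13}$$

## IV. Normal form of the dressed Hamiltonian.

We show here that at low energy the dressed Hamiltonian is approximately the sum of a rotor and a free field. The latter is the operator on $\mathcal G$ given by
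$$H_{\rm fl}=-\tfrac12\Delta_Y+d\Gamma(\Omega)+\frac{|\zeta_{\mathsf N}|^2}{2\gamma}+\varepsilon\, d_{\mathsf N}.$$
It does not depend on $g$. By Proposition II.2 with $\mathbb E=\mathbb S_{\mathsf N}$, it is unitarily equivalent to $d\Gamma\bigl((\omega\otimes1_{\mathbb S_{\mathsf N}})\oplus(\Omega\otimes1_{\mathbb S_{\mathsf T}})\bigr)$. Together with Lemma II.1, this gives the following properties.

* $H_{\rm fl}\ge0$, and its kernel is spanned by a $G_0$-invariant unit vector $\Theta$.
* $H_{\rm fl}\ge m$ on $\Theta^\perp$, and $\mathbf 1_{(0,\mu]}(H_{\rm fl})=0$.
* With $\mathcal N=-\Delta_Y+|Y|^2+N$, we have $\mathcal N\le C(H_{\rm fl}+1)$, and $\Theta$ lies in the domain of every power of $\mathcal N$.

Fix a smooth function $0\le\chi_0\le1$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Let $\chi=\chi_0(d/\rho)$. For $\Psi\in\mathcal H$ we always write
$$\hat\Psi=\mathcal U\chi\Psi=\psi\,u_0+\psi_\perp,\qquad\psi\in L^2(G;\mathcal G),\quad p_0\psi_\perp=0 .$$
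By (10), $\langle\Theta,\psi(O)\rangle_{\mathcal G}=y(Ou_0)$ for a unique $y\in\mathcal R$. We set $\mathcal P\Psi=y$. The map $\mathcal P:\mathcal H\to\mathcal R$ is a $G$-equivariant contraction.

**Lemma IV.1.** *If $\|\Psi\|_*\le1$, then*
$$\|\mathbf 1_{\{d\ge\rho/8\}}\Psi\|\le Cg^{-2},\qquad \|(1+|\zeta|)\psi_\perp\|+\|\gamma g\psi_\perp-\zeta_\perp\psi\|\le Cg^{-1}. \tag{14}$$
*In particular $\|\psi\|^2=\|\Psi\|^2+O(g^{-2})$.*

*Proof.* The first bound follows from $\|d^2\Psi\|\le C$. Proposition II.4 also shows that $(1+|\zeta|)^2\hat\Psi$ and
$$F=|W\hat\Psi|+\tfrac1{2\gamma}|\zeta|^2|\hat\Psi|$$
have bounded norms. Applying $1-p_0$ to (12) gives, pointwise,
$$|\gamma g\psi_\perp-\zeta_\perp\psi|\le g^{-1}F+2|\zeta||\psi_\perp|. \tag{15}$$
Hence $\gamma g|\psi_\perp|\le g^{-1}F+3|\zeta||\hat\Psi|$.

Multiply this by $(1+|\zeta|)^2|\psi_\perp|$ and integrate. For $x=\|(1+|\zeta|)\psi_\perp\|$ we get $\gamma gx^2\le Cg^{-1}+Cx$, so $x\le C/g$. Inserting this in (15) finishes the proof. ∎

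**Proposition IV.2.** *For all $\Psi\in D(H_g)$,*
$$\langle\Psi,(H_g-E_*)\Psi\rangle\ge\frac1{4\rho^2}\sum_\alpha\|\partial_\alpha\psi\|^2+\langle\psi,H_{\rm fl}\psi\rangle-\frac Cg\|\Psi\|_*^2 . \tag{16}$$
*If $\Psi\in\mathcal H_\ell$, the sum over $\alpha$ equals $c_\ell\|\psi\|^2$.*

*Proof.* Let $\|\Psi\|_*=1$. We have $\|P\chi\Psi\|\le\|P\Psi\|+C/g$. The nonnegative operator $d\Gamma(\Omega)+W$ commutes with $\chi$. Hence
$$\langle\Psi,\tilde H\Psi\rangle\ge\langle\chi\Psi,\tilde H\chi\Psi\rangle-C/g.$$
By Proposition II.4, Lemma III.1 applies to $\chi\Psi$. In the resulting kinetic terms, and in $d\Gamma(\Omega)$, we discard the nonnegative contribution of $\psi_\perp$.

In (13) the second term is nonnegative. The integral of the third is at least $-2g\||\zeta|\psi_\perp\|\|\psi_\perp\|\ge-C/g$. Now (5) and Lemma IV.1 give (16). The last assertion is (9). ∎

**Proposition IV.3.** *For odd $\ell\le(L+1)g$ we have $E_\ell\le E_*+\lambda_\ell/(4\rho^2)+C/g$.*

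*Proof.* For a unit vector $y\in\mathcal R_\ell$ set
$$\hat\Phi(O)=y(Ou_0)\,\chi_0(|Y|/\rho)\Bigl(u_0+\frac{\zeta_\perp}{\gamma g}\Bigr)\Theta .$$
This function satisfies (10). So $\hat\Phi=\mathcal U\Phi$ for some $\Phi\in\mathcal H_\ell$, and $\|\Phi\|^2=1+O(g^{-2})$. The hypothesis of Lemma III.1 follows from (11), the regularity of $\Theta$, and $c_\ell\le C\rho^2$. Therefore
$$\tfrac12\|P\Phi\|^2=\tfrac12\|\nabla_Y\Theta\|^2+\frac{c_\ell}{4\rho^2}+O(g^{-1}).$$

Since $v\in D(\Omega^{1/2})$, the vector $\zeta_\perp\Theta$ lies in the form domain of $d\Gamma(\Omega)$. Thus
$$\langle\Phi,d\Gamma(\Omega)\Phi\rangle\le\langle\Theta,d\Gamma(\Omega)\Theta\rangle+Cg^{-2}.$$
In (13) the second term vanishes, and the integral of the third is $O(g^{-1})$. Adding these contributions and using $H_{\rm fl}\Theta=0$ proves the claim. ∎

## V. The strong coupling limit.

Subsections V.A to V.C concern the spectrum, and Subsection V.D the dynamics. The proofs are completed in Subsection V.E. Throughout, $g$ is large.

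### V.A. Construction of the isobars.

Let $\ell\le(L+1)g$ be odd. Let $\mathcal E_\ell$ be the spectral subspace of $H_g|_{\mathcal H_\ell}$ for energies at most $E_*+\lambda_\ell/(4\rho^2)+m/2$. It is $G$-invariant, and it is nonzero by Proposition IV.3. For a unit vector $\Psi\in\mathcal E_\ell$, (16) gives
$$m\bigl(\|\psi\|^2-\|\mathcal P\Psi\|^2\bigr)\le\langle\psi,H_{\rm fl}\psi\rangle\le\langle\Psi,(H_g-E_*)\Psi\rangle-\frac{\lambda_\ell}{4\rho^2}+\frac Cg . \tag{17}$$
The right side is at most $m/2+C/g$, and $\|\psi\|^2=1+O(g^{-2})$. So $\mathcal P\Psi\ne0$.

Thus $\mathcal P$ is an injective equivariant map from $\mathcal E_\ell$ to the irreducible space $\mathcal R_\ell$, and hence an isomorphism. By Schur's lemma $H_g$ is a scalar on $\mathcal E_\ell$, necessarily $E_\ell$. Since $H_{\rm fl}\geq0$, (17) gives the lower bound that matches Proposition IV.3. This proves Theorem I.1(i).

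Again by Schur's lemma, $\mathcal P|_{\mathcal E_\ell}=c\,\mathcal J_g^{-1}$ with $c>0$ and $\mathcal J_g:\mathcal R_\ell\to\mathcal E_\ell$ an equivariant unitary. Let $\Psi=\mathcal J_gy$ with $\|y\|=1$. The right side of (17) is now $O(g^{-1})$, so
$$\psi=c\,y\,\Theta+\psi_1,\qquad\psi_1(O)\perp\Theta,\qquad |c-1|+\langle\psi_1,(H_{\rm fl}+1)\psi_1\rangle\le C/g . \tag{18}$$
Also $\|(N+1)^{1/2}\psi_\perp\|^2\le\|\psi_\perp\|\,\|(N+1)\hat\Psi\|\le C/g$. Hence
$$\|(N+1)^{1/2}(\hat\Psi-y\,u_0\otimes\Theta)\|\le Cg^{-1/2}. \tag{19}$$

Let $\Psi'=\mathcal J_gy'$ be a second normalized isobar state, and let $\vartheta$ be a bounded function of $Q_u$. In the product of two expansions (18) the cross terms vanish. Therefore
$$\langle\psi',\vartheta\,\psi\rangle=\int\overline{y'}\,\vartheta\,y\,du+O(g^{-1}\|\vartheta\|_\infty). \tag{20}$$
The dressing turns a matrix $A$ into $O^*AO$. By (14),
$$\langle\Psi',A\Psi\rangle=\langle\psi',(u^*Au)\psi\rangle+O(g^{-1}\|A\|).$$
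Together with (20), this proves Theorem I.1(iv).

### V.B. The level spacing.

For small $\ell$, the error in Theorem I.1(i) is much larger than the spacing. We therefore compute the spacing directly.

**Proposition V.1.** *For odd $\ell\le Lg$,*
$$4\rho^2(E_{\ell+2}-E_\ell)=\lambda_{\ell+2}-\lambda_\ell+O(g^{-1/2}+\ell g^{-1}).$$

*Proof.* Let $u^1,u^2$ be the first two coordinates of $u$. Define
$$\theta=(u^1+iu^2)^2,\quad y_*=u^1+iu^2\quad(\mathbb K=\mathbb R),\qquad\quad \theta=\overline{u^1}\,u^2,\quad y_*=\overline{u^1}\quad(\mathbb K=\mathbb C).$$
The function $\theta$ depends only on $Q_u$. The polynomial $\theta^{(\ell-1)/2}y_*$ is harmonic and belongs to $\mathcal R_\ell$. Let $y_\ell$ be its normalization. Then $\theta y_\ell=k_\ell\,y_{\ell+2}$, where $k_\ell=\|\theta y_\ell\|$ is nondecreasing in $\ell$ by Cauchy–Schwarz.

Take $\Psi=\mathcal J_gy_\ell$ and $\Psi'=\mathcal J_gy_{\ell+2}$. By (19),
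$$\langle\hat\Psi',\theta\hat\Psi\rangle=k_\ell+O(g^{-1/2}),\qquad k_\ell\ge k_1>0. \tag{21}$$

Through (7), $F=\chi^2\theta$ is a smooth function of $X$. It commutes with all terms of $H_g$ except $\frac12P^2$. So we have the exact identity
$$(E_{\ell+2}-E_\ell)\langle\Psi',F\Psi\rangle=\tfrac12\langle\nabla\Psi',(\nabla F)\Psi\rangle-\tfrac12\langle\Psi',\nabla F\cdot\nabla\Psi\rangle .$$
The terms containing $\nabla\chi$ are $O(g^{-3})$ by (14). The vector $\nabla\theta$ is tangential, so $\nabla\theta\cdot\nabla\chi=0$. By (11), the dressing turns $\nabla\theta\cdot\nabla$ into
$$\frac1{2\rho^2}\sum_{\alpha,\beta}(\mathsf A^{-2})_{\alpha\beta}(\partial_\alpha\theta)(\partial_\beta+r_\beta),\qquad\alpha,\beta\text{ horizontal}.$$
We have $\|(\partial_\beta+r_\beta)\hat\Psi\|\le C\ell$ by (9), and $\||Y|\hat\Psi\|\le C$. The same bounds hold for $\hat\Psi'$. Replacing $\mathsf A^{-2}$ by $1$ therefore gives
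$$\begin{aligned}4\rho^2(E_{\ell+2}-E_\ell)\langle\hat\Psi',\theta\hat\Psi\rangle={}&\sum_\alpha\Bigl(\langle\partial_\alpha\hat\Psi',(\partial_\alpha\theta)\hat\Psi\rangle-\langle\hat\Psi',(\partial_\alpha\theta)\partial_\alpha\hat\Psi\rangle\Bigr)\\&-2\sum_\alpha\langle\hat\Psi',(\partial_\alpha\theta)r_\alpha\hat\Psi\rangle+O(\ell/g).\end{aligned}$$

Since $\partial_\alpha\theta=0$ for vertical $\alpha$, the first sum may be taken over all $\alpha$. It then equals
$$\sum_\alpha\Bigl(\langle\partial_\alpha\hat\Psi',\partial_\alpha(\theta\hat\Psi)\rangle-\langle\partial_\alpha(\bar\theta\hat\Psi'),\partial_\alpha\hat\Psi\rangle\Bigr)=(c_{\ell+2}-c_\ell)\langle\hat\Psi',\theta\hat\Psi\rangle .$$

For the second sum, consider the reflection $2p_0-1\in G_0$. It fixes $u_0\otimes\Theta$ and changes the sign of every horizontal $r_\alpha$. Hence $\langle u_0\otimes\Theta,r_\alpha\,u_0\otimes\Theta\rangle=0$. By (19) and $|r_\alpha|\le C(N+1)$, the second sum is $O(g^{-1/2})$. Division by (21) concludes the proof. ∎

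### V.C. Absence of other bound states.

When $\mu=m$, the bound (16) does not exclude a meson bound to an isobar with a very small binding energy. The next lemma shows that such a meson cannot escape to infinity as $g\to\infty$.

**Lemma V.2.** *For every $\delta>0$ there is a finite rank orthogonal projection $\pi$ on $\mathfrak k'$, independent of $g$, such that*
$$\langle\Psi,d\Gamma(1-\pi)\Psi\rangle\le\delta\|\Psi\|^2$$
*for every eigenvector $\Psi$ of $H_g$ with eigenvalue $E\le E_{\min}+\mu$.*

*Proof.* Let $\|\Psi\|=1$. Define $b_j\Psi\in\mathfrak k'\otimes\mathcal H$ by $\langle h\otimes\Phi,b_j\Psi\rangle=\langle\Phi,b_j(h)\Psi\rangle$. From (5),
$$[H_g,b_j^*(h)]=b_j^*(\Omega h)+\langle v,h\rangle\,\partial_jW,\qquad h\in D(\Omega). \tag{22}$$
The adjoint relation gives the pull-through formula
$$\bigl(\Omega\otimes1+1\otimes(H_g-E)\bigr)\,b_j\Psi=-v\otimes(\partial_jW)\Psi . \tag{23}$$
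It is first obtained weakly on $D(\Omega)\otimes D(H_g)$. This is a core for the self-adjoint operator on the left, so (23) holds as stated. That operator is at least $(\Omega-\mu)\otimes1$, and is therefore injective by Lemma II.1.

By Proposition IV.3, $\tilde H+1\le C(H_g-E_{\min}+1)$. Hence (6) shows that
$$\Phi_j=(H_g-E_{\min}+1)^{-1/2}(\partial_jW)\Psi$$
has norm at most $C$. Let $\mathsf m_j$ be the spectral measure of $H_g-E_{\min}$ in $\Phi_j$, and let $x'=E-E_{\min}\in[0,\mu]$. By (23),
$$\langle\Psi,d\Gamma(1-\pi)\Psi\rangle=\sum_j\int_{[0,\infty)}\|(1-\pi)v_{x,x'}\|^2\,d\mathsf m_j(x),$$
where $v_{x,x'}=(x+1)^{1/2}(\Omega+x-x')^{-1}v$.

By Lemma II.1 and dominated convergence, $v_{x,x'}\in\mathfrak k'$ is continuous on $[0,\infty)\times[0,\mu]$. Its norm is at most $(x+1)^{1/2}x^{-1}\|v\|$, which vanishes at infinity. These vectors thus form a relatively compact set independent of $g$, and the claim follows. ∎

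**Proposition V.3.** *For large $g$ and all $E,E'\le E_{\min}+\mu$, the map $\mathcal P$ is injective on $\ker(H_g-E)+\ker(H_g-E')$.*

*Proof.* Suppose not. Then along a sequence $g\to\infty$ there are unit vectors $\Psi$ in such sums with $\mathcal P\Psi=0$. Thus $\psi(O)\perp\Theta$, and $\|\psi\|\to1$. By Propositions IV.2 and IV.3,
$$\limsup\,\langle\psi,H_{\rm fl}\psi\rangle\le\mu. \tag{24}$$

For $k>0$ and a finite rank projection $\pi$, the projection $\Pi=\mathbf 1_{\{\mathcal N\le k\}}\Gamma(\pi)$ on $\mathcal G$ has finite rank. It satisfies
$$1-\Pi\le k^{-1}\mathcal N+d\Gamma(1-\pi).$$
The expectation $\langle\psi,\mathcal N\psi\rangle$ is bounded by (24). Moreover $\langle\psi,d\Gamma(1-\pi)\psi\rangle\le\langle\Psi,d\Gamma(1-\pi)\Psi\rangle$, and $\Psi$ is a sum of at most two orthogonal eigenvectors. By Lemma V.2 we can therefore fix $\Pi$ so that $\|(1-\Pi)\psi\|\le\frac14$ along the sequence.

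As $\delta\downarrow0$, the projection $\mathbf 1_{(0,\mu+\delta)}(H_{\rm fl})$ converges strongly to $\mathbf 1_{(0,\mu]}(H_{\rm fl})=0$. Fix $\delta>0$ with $\|\mathbf 1_{(0,\mu+\delta)}(H_{\rm fl})\Pi\|\le\frac14$. Then $\|\mathbf 1_{(0,\mu+\delta)}(H_{\rm fl})\psi\|\le\frac12$. Since $\psi(O)\perp\Theta$, it follows that
$$\langle\psi,H_{\rm fl}\psi\rangle\ge\mu\|\psi\|^2+\delta\bigl(\|\psi\|^2-\tfrac14\bigr).$$
This contradicts (24). ∎

### V.D. The dressed creation operators.

Using (7), define the following functions of $X$:
$$q_j=\chi\,M_j\cdot Q_u,\qquad \mathsf t_{jk}=\chi\,M_j\cdot\mathsf T_uM_k,\qquad\mathsf n_{jk}=\chi\,M_j\cdot\mathsf N_uM_k .$$
Each is a fixed smooth compactly supported function $F$ of $X/\rho$. Such a function preserves $D(H_g)$, and
$$[H_g,F]=-\tfrac12\Delta F-\nabla F\cdot\nabla,\qquad\|[H_g,F]\Phi\|\le Cg^{-1}\|\Phi\|_* . \tag{25}$$

We subtract the classical field from the creation operators:
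$$\tilde a_j^*(h)=a_j^*(h)-g\langle\omega^{-1}v_0,h\rangle\,q_j .$$
Since $g\omega^{-1}v_0=\rho\,\omega^{1/2}e/\sqrt2$, this replaces $X_j$ by $X_j-\rho q_j$ in (4). We have $|X-\rho q|\le Cd$. So Proposition II.4 gives
$$\|\tilde a_j^*(h)\Phi\|\le C\|h\|\,\|\Phi\|_*,\qquad \bigl\|\bigl(\tilde a_j^*(h)-b_j^*(p'h)\bigr)\Phi\bigr\|\le\epsilon(h)\|\Phi\|_* . \tag{26}$$
Here $\epsilon(h)$ does not depend on $g$. By the compactness of $U-p'$ and $V$, it tends to zero along every weakly null sequence.

The wave operators $w_\pm=\text{s-}\lim_{t\to\pm\infty}e^{it\sqrt K}e^{-it\omega}$ exist and are complete, because $\sqrt K-\omega$ is trace class. By the invariance principle they coincide with those of the pair $(K,\omega^2)$. For this rank one perturbation, $w_+^*w_-$ is multiplication by $s(\omega)$; see [27] for these facts. Thus $w_-$ maps $\mathfrak k$ isometrically into $\mathfrak k'$, we have $\Omega w_-=w_-\omega$, and
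$$\lim_{t\to-\infty}\|w_-h_t-h_t\|=0,\qquad\lim_{t\to+\infty}\|w_-h_t-(sh)_t\|=0. \tag{27}$$
The *dressed creation operators* are
$$\mathcal C_j(h)=\sum_k\bigl(\mathsf n_{jk}\,\tilde a_k^*(h)+\mathsf t_{jk}\,b_k^*(w_-h)\bigr).$$

**Proposition V.4.** *For $h\in D(\omega)$ and $\Psi,\Psi'\in D(H_g)$,*
$$\bigl|\bigl\langle\Psi',\bigl([H_g,\mathcal C_j(h)]-\mathcal C_j(\omega h)\bigr)\Psi\bigr\rangle\bigr|\le Cg^{-1}\|h\|\,\|\Psi'\|_*\|\Psi\|_* .$$

*Proof.* Let the three norms on the right be $1$. By (2) and (22), the operator on the left is the sum over $k$ of
$$\begin{aligned}&[H_g,\mathsf n_{jk}]\,\tilde a_k^*(h)+[H_g,\mathsf t_{jk}]\,b_k^*(w_-h)-g\langle v_0,h\rangle\,\mathsf n_{jk}(M_k-q_k)\\&\qquad-g\langle\omega^{-1}v_0,h\rangle\,\mathsf n_{jk}[H_g,q_k]+\langle v,w_-h\rangle\,\mathsf t_{jk}\,\partial_kW .\end{aligned}$$
The first two terms contribute $O(g^{-1})$ by (25) and (26). We treat the other three in turn.

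*1) The term $\sum_k\mathsf n_{jk}(M_k-q_k)$.* This operator is $\chi A-\chi^2\,u^*Au$, where $A=\mathsf N_uM_j$. By (14), replacing the first $\chi$ by $\chi^2$ costs $O(g^{-2})$. The self-adjoint matrix $A-u^*Au$ annihilates $u$. So the remaining matrix element is at most $C\|\psi'_\perp\|\|\psi_\perp\|\le Cg^{-2}$.

*2) The term $\sum_k\mathsf n_{jk}[H_g,q_k]$.* We use (25). First, $\Delta q_k=O(g^{-2})$. Next, the derivatives of $X\mapsto Q_u$ are tangent to $\mathcal Q$. So $\sum_k\mathsf n_{jk}\nabla q_k$ vanishes on $\{d<\rho/8\}$, and it is $O(g^{-1})$ elsewhere. By (14) the matrix element is $O(g^{-2})$.

*3) The term $\sum_k\mathsf t_{jk}\partial_kW$.* This operator is $\chi(\gamma^{-1}A\cdot\eta-gA)$ with $A=\mathsf T_uM_j$, because $A\cdot X=0$. By (14), replacing $\chi$ by $\chi^2$ costs $O(g^{-1})$.

Write $O^*AO=xu_0^*+u_0x^*$ with $x\perp u_0$ and $|x|\le1$. The dressing turns $A\cdot\eta$ into $x^*\zeta_\perp+\zeta_\perp^*x$. The remaining matrix element, multiplied by $\gamma$, is therefore
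$$\langle\psi',x^*(\zeta_\perp\psi-\gamma g\psi_\perp)\rangle+\langle x^*(\zeta_\perp\psi'-\gamma g\psi'_\perp),\psi\rangle+\langle\psi'_\perp,(x^*\zeta_\perp+\zeta_\perp^*x)\psi_\perp\rangle .$$
This is $O(g^{-1})$ by (14).

The terms 1) and 2) carry one factor $g$, and the term 3) carries none. ∎

### V.E. Conclusion of the proofs.

**Proof of Theorem I.1.** Statements (i) and (iv) were proved in Subsection V.A. Statement (ii) follows from Proposition V.1, since $\lambda_{\ell+2}-\lambda_\ell=4\ell+2\nu$ and $\rho^2=\Lambda g^2$.

For (iii), fact (F1) shows that the spectral subspace for $[E_{\min},E_{\min}+\mu]$ is spanned by eigenvectors. Let $\mathcal E$ be a $G$-irreducible subspace of an eigenspace with eigenvalue $E\le E_{\min}+\mu$. By Proposition V.3, $\mathcal P$ maps $\mathcal E$ isomorphically onto some $\mathcal R_\ell$. Hence $\mathcal E\subset\mathcal H_\ell$.

By (16) and Proposition IV.3, $\lambda_\ell/(4\rho^2)\le\mu+C/g$. So $\ell\le Lg$. Now $E_\ell\le E$, and the subspaces $\mathcal E$ and $\mathcal E_\ell$ have the same image under $\mathcal P$. Proposition V.3 forces $\mathcal E=\mathcal E_\ell$.

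The spectral subspace is thus a sum of isobar multiplets, and (ii) gives $E_{\min}=E_1$. By (i), the largest $\ell$ that occurs is $2g\sqrt{\Lambda\mu}+O(1)$. Counting the odd integers up to this value completes the proof. ∎

**Proof of Theorem I.2.** Fix $h,h'\in C_0^\infty(m,\infty)$, vectors $y\in\mathcal R_\ell$ and $y'\in\mathcal R_{\ell'}$, and indices $j,j'$. Set
$$\Psi=\mathcal J_gy,\qquad\Psi'=a_{j'}^{+,*}(h')\mathcal J_gy',$$
and let $\Psi_t,\Psi'_t$ be their images under $e^{-itH_g}$. By (F2), $\Psi'$ has spectral support in $E_{\ell'}+\operatorname{supp}h'$. Hence $\|\Psi_t\|_*$ and $\|\Psi'_t\|_*$ are bounded uniformly in $t$ and $g$.

Let $I(t)=\langle\Psi_t',\mathcal C_j(h_t)\Psi_t\rangle$ and $T=\sqrt g$. Proposition V.4 gives $|I'(t)|\le C/g$, so
$$I(T)-I(-T)\to0\qquad(g\to\infty). \tag{28}$$
We evaluate both terms. Note that $h_{\pm T}\to0$ weakly. Also $g\langle\omega^{-1}v_0,h_{\pm T}\rangle\to0$ by rapid decay. So $\tilde a_k^*(h_{\pm T})-a_k^*(h_{\pm T})\to0$ in operator norm.

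*At time $-T$.* By (26) and (27) we may replace $b_k^*(w_-h_{-T})$ by $\tilde a_k^*(h_{-T})$. We have $\mathsf n_{jk}+\mathsf t_{jk}=\chi\delta_{jk}$, and $\chi$ can be removed by (14). Then (3) gives
$$I(-T)=\langle\Psi',a_j^{-,*}(h)\Psi\rangle+o(1). \tag{29}$$

*At time $T$.* Given $\delta>0$, choose $h''\in C_0^\infty(m,\infty)$ with $\|h''-sh\|\le\delta$. By (26) and (27) we may replace $b_k^*(w_-h_T)$ by $a_k^*(h''_T)$, with an error $O(\delta)+o(1)$. By (4), the commutators of $\mathsf n_{jk}$ and $\mathsf t_{jk}$ with these creation operators are $O(g^{-1})$. Therefore
$$I(T)=\sum_k\Bigl(\langle a_k(h_T)\Psi'_T,\mathsf n_{jk}\Psi_T\rangle+\langle a_k(h''_T)\Psi'_T,\mathsf t_{jk}\Psi_T\rangle\Bigr)+O(\delta)+o(1).$$
By (3) and (F2),
$$e^{iTH_g}a_k(h_T)\Psi'_T=\delta_{kj'}\langle h,h'\rangle\mathcal J_gy'+o(1),$$
and the same holds for $h''$. By (25), $e^{iTH_g}\mathsf n_{jk}\Psi_T=\mathsf n_{jk}\Psi+O(T/g)$, and the same holds for $\mathsf t_{jk}$. Using (14) and (20), and then letting $\delta\to0$, we obtain
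$$\lim_{g\to\infty}I(T)=\int\overline{y'}\;M_{j'}\cdot\bigl(\langle h',h\rangle\mathsf N_u+\langle h',sh\rangle\mathsf T_u\bigr)M_j\;y\,du . \tag{30}$$

Equations (28)–(30) say that
$$\langle\mathcal W_g^+\Xi',\mathcal W_g^-\Xi\rangle\to\langle\Xi',S_\infty\Xi\rangle$$
for $\Xi=h\otimes M_j\otimes y$ and $\Xi'=h'\otimes M_{j'}\otimes y'$. Such vectors are total and $\|\mathcal W_g^\pm\|\le1$, so the convergence holds for all $\Xi,\Xi'$. Taking $\Xi'=S_\infty\Xi$ gives
$$\|\mathcal W_g^-\Xi-\mathcal W_g^+S_\infty\Xi\|^2\le2\|\Xi\|^2-2\operatorname{Re}\langle\mathcal W_g^+S_\infty\Xi,\mathcal W_g^-\Xi\rangle\to0 .$$
This proves the theorem. ∎

**Proof of Corollary I.3.** The nine matrices $M_{ja}=\frac12\sigma_j\otimes\tau_a$ are orthonormal and traceless. They commute with the antiunitary involution obtained by composing $\sigma_2\otimes\tau_2$ with complex conjugation. So does the group $SU(2)\times SU(2)$ of spin and isospin rotations. In an orthonormal basis fixed by this involution, the $M_{ja}$ form a basis of $\mathbb S$ for $\mathbb K=\mathbb R$, $n=4$, and the group acts through $SO(4)$. The harmonics of degree $\ell=2J$ on $S^3$ form the irreducible representation of spin $J$ and isospin $J$, and $\lambda_\ell=4J(J+1)$.

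With $|k|=\sqrt{\omega^2-m^2}$ and $(e_a)$ the standard basis of $\mathbb C^3$, the map
$$h\otimes M_{ja}\longmapsto\Bigl(\frac{3}{4\pi\omega|k|}\Bigr)^{1/2}h(\omega)\,\frac{ik_j}{|k|}\otimes e_a$$
is an equivariant isometry of $\mathfrak k\otimes\mathbb S$ onto the $p$-waves. It identifies $H_g^{\rm CL}$ with the sum of $H_g$ and the free Hamiltonian of the other partial waves. The form factor is
$$f(\omega)=2\bigl(\tfrac{4\pi}3\,\omega|k|^3\bigr)^{1/2}\hat\varrho(|k|),$$
where $\hat\varrho$ is the unitary Fourier transform. In particular $H_g^{\rm CL}$ and $H_g$ have the same discrete spectrum.

Since $f^2=O((\omega-m)^{3/2})$, Assumption (A) holds with $\mu=m$. Moreover $\Lambda g^2=2\mathcal I$. The spectral statements now follow from (F1) and Theorem I.1, after summing (ii).

Finally, the bare state $x\in\mathbb C^4$ corresponds to $y_x(u)=2u^*x\in\mathcal R_1$. For $A\in\mathbb S$, the fourth moments of the sphere $S^3$ give
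$$\int\overline{y_{x'}}\,(u^*Au)\,y_x\,du=\tfrac13\,x'^*Ax .$$
Theorem I.1(iv) then yields the factor $\frac13$. ∎

## Appendix A. Separation of the collective mode.

We prove Proposition II.2, using two classical results.

* *Shale's theorem* [24, 4]. A Bogoliubov map $a^*(h)\mapsto a^*(U_0h)+a(\overline{V_0h})$ with $V_0$ Hilbert–Schmidt is unitarily implemented. The transformed vacuum is a Gaussian vector determined by $U_0$ and $V_0$, and it lies in the domain of every power of the number operator.
* *Quadratic Hamiltonians* [4, 6]. For self-adjoint $B$, the sum of $d\Gamma(B)$ and a finite real combination of squares of field operators is essentially self-adjoint on the finite particle vectors of $D(d\Gamma(B))$. Its closure implements the corresponding linear classical flow.

Let $B=m|e\rangle\langle e|\oplus\Omega\ge m$. Then
$$\omega^2-B^2=\gamma^{-1}|f\rangle\langle f|-m^2|e\rangle\langle e|$$
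has finite rank. For $0<\sigma<1$ the integral
$$B^{2\sigma}-\omega^{2\sigma}=\frac{\sin\pi\sigma}\pi\int_0^\infty t^\sigma\bigl((\omega^2+t)^{-1}-(B^2+t)^{-1}\bigr)dt$$
therefore converges in trace norm. So $B-\omega$, $B^{1/2}-\omega^{1/2}$ and $\sqrt K-\omega$ are trace class.

For real $h$ introduce the canonical fields
$$\phi_j^B(h)=\tfrac1{\sqrt2}(a_j^*+a_j)(B^{-1/2}h),\qquad\pi_j^B(h)=\tfrac i{\sqrt2}(a_j^*-a_j)(B^{1/2}h),$$
and extend them complex linearly. Define $\phi_j^\omega$ and $\pi_j^\omega$ in the same way. The map $(\phi^\omega,\pi^\omega)\mapsto(\phi^B,\pi^B)$ is the Bogoliubov map with
$$U_0=\tfrac12\bigl(B^{-1/2}\omega^{1/2}+B^{1/2}\omega^{-1/2}\bigr),\qquad V_0=\tfrac12B^{-1/2}(\omega-B)\omega^{-1/2}.$$
Both $U_0-1$ and $V_0$ are trace class. Shale's theorem provides the unitary identification and (iii). The identification is equivariant because $U_0$ and $V_0$ act trivially on $\mathbb E$, so that the transformed vacuum is invariant.

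We realize $\Gamma_s(e\otimes\mathbb E)$ as $L^2(\mathbb E)$, with $X_j=\phi_j^B(e)$ and $P_j=\pi_j^B(e)$. We have
$$a_j^*(v_0)+a_j(v_0)=\phi^\omega_j(f),\qquad \sqrt2\,a_j^*(h)=\phi^\omega_j(\omega^{1/2}h)-i\pi^\omega_j(\omega^{-1/2}h).$$
Splitting the arguments along $\mathbb Ce\oplus\mathfrak k'$ gives (i), with $U=p'U_0$ and $V=p'V_0$.

For (ii), consider in the new representation
$$H'=d\Gamma(B)+\frac1{2\gamma}|Z|^2-\frac{m^2}2X^2=H_1+\frac1{2\gamma}|Z|^2-\frac m2\dim\mathbb E .$$
Its closure implements the flow $\dot\phi=\pi$, $\dot\pi=-\omega^2\phi$. So does the transported operator $d\Gamma(\omega)$. By irreducibility the two differ by a constant.

Squares of fields are bounded relative to $d\Gamma(B)$, so $D(d\Gamma(B))\subset D(d\Gamma(\omega))$. Exchanging the roles of $B$ and $\omega$ gives equality of the domains.

To find the constant, take expectations in the vacuum of $d\Gamma(B)$, and let $\delta=\omega-B$. Per dimension of $\mathbb E$, the expectations of $d\Gamma(\omega)$ and $H'$ are
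$$\tfrac14\operatorname{Tr}\bigl(B^{-1/2}\delta^2B^{-1/2}\bigr)\qquad\text{and}\qquad\tfrac14\operatorname{Tr}\bigl(B^{-1/2}(\omega^2-B^2)B^{-1/2}\bigr).$$
As forms, $\omega^2-B^2=\delta^2+B\delta+\delta B$. Compress both traces by $\mathbf 1_{\{B\le k\}}$, use cyclicity, and let $k\to\infty$. The first expectation minus the second equals $-\frac12\operatorname{Tr}\delta=\varepsilon+\frac m2$. This proves (ii). ∎

## Appendix B. Uniform second-order estimate.

We prove Proposition II.4. By Proposition II.2(ii), it suffices to consider finite sums of products of Hermite functions with finite particle vectors in $\mathbb C^n\otimes D(d\Gamma(\Omega))$. For such $\Psi$, the vector $W\Psi$ lies in the form domain of $H_1$, because $v\in D(\Omega^{1/2})$.

With $b_j\Psi$ as in Lemma V.2, put
$$\mathsf D_j\Psi=\bigl(2^{-1/2}P_j\Psi,\ \Omega^{1/2}b_j\Psi\bigr)\in(\mathbb C\oplus\mathfrak k')\otimes\mathcal H .$$
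Then $H_1=\sum_j\mathsf D_j^*\mathsf D_j$. The commutation relations give
$$\mathsf D_jW\Psi=W\mathsf D_j\Psi+w\otimes(\partial_jW)\Psi,\qquad w=\bigl(-i\kappa/\sqrt2,\ \Omega^{1/2}v\bigr).$$
The vector $w$ does not depend on $g$. By (6),
$$\begin{aligned}\operatorname{Re}\langle H_1\Psi,W\Psi\rangle&\ge\|W^{1/2}\mathsf D\Psi\|^2-C\|W^{1/2}\mathsf D\Psi\|\,\|\Psi\|-C\|\mathsf D\Psi\|\,\|W^{1/2}\Psi\|\\&\ge\tfrac12\|W^{1/2}\mathsf D\Psi\|^2-C\langle\Psi,(\tilde H+1)\Psi\rangle .\end{aligned}$$
Expanding $\|\tilde H\Psi\|^2$, we conclude that
$$\|H_1\Psi\|^2+\|W\Psi\|^2+\|W^{1/2}P\Psi\|^2\le C\|\Psi\|_*^2 .$$

Since $\Omega\ge m$, the norm $\|(H_1+1)\Psi\|$ controls $\|N\Psi\|$ and $\|(N+1)^{1/2}P\Psi\|$. It therefore also controls $\||\eta|^2\Psi\|$ and $\||\eta|P\Psi\|$. Finally, $\kappa\rho=\gamma g$ gives
$$\kappa\,d(X)\le\operatorname{dist}(Z,\gamma g\mathcal Q)+|\eta|,$$
and $\operatorname{dist}(Z,\gamma g\mathcal Q)^2\le2\gamma W$ by Lemma II.3. All these operators commute. Hence $\|d^2\Psi\|$ and $\|dP\Psi\|$ are bounded by $C\|\Psi\|_*$ as well. ∎
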